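\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title[Closed CMC hypersurfaces with constant $S$ and $f_3$]{Closed CMC Hypersurfaces in $\Sp^5(1)$ with Constant Scalar Curvature and Constant $f_3$ Are Isoparametric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed immersed hypersurface $M^4\to\Sp^5(1)$ with constant mean curvature, constant scalar curvature and constant $f_3=\tr h^3$ is isoparametric. Nothing is assumed about the values of these constants or about the multiplicities of the principal curvatures. This settles the general CMC problem with constant $f_3$ left open by Deng and Kou, and it removes the sign hypothesis from the Tang--Yan theorem in dimension four. The main tool is a weighted identity of Peng--Terng type, which we evaluate at a minimum point of $f_4$. It is combined with two integral inequalities, one of which comes from the Gauss--Bonnet formula.
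\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Chern's Conjecture and Its CMC Version}
For a hypersurface $M^n\to\Sp^{n+1}(1)$ with second fundamental form $h$, put $f_k=\tr h^k$, $H=f_1/n$ and $S=f_2$. When $H$ is constant, the scalar curvature $R$ is constant exactly when $S$ is.

\begin{conjecture}[Chern \cite{CdCK}]
In each dimension, the values of $S$ realized by closed minimal hypersurfaces of $\Sp^{n+1}(1)$ with constant $S$ form a discrete set.
\end{conjecture}

The study of the gap above $S=n$ began with Peng and Terng \cite{PT}. Recent bounds are due to Li--Xu--Xu--Zhao \cite{LXXZ} and, for constant $f_3$, to Ge--Tan--Yan--Zhang \cite{GTYZ} and Guan \cite{Gu}. A stronger question asks whether constancy of $H$ and $S$ forces a closed hypersurface to be isoparametric. For $n=3$ the answer is yes. De Almeida and Brito \cite{AB} treated $R\ge0$, and Chang removed this restriction.

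\begin{theorem}[Chang \cite{Ch}]\label{th:chang}
A closed hypersurface of $\Sp^4(1)$ with constant $H$ and $S$ is isoparametric.
\end{theorem}

In higher dimensions the result of de Almeida and Brito has the following counterpart, which builds on \cite{TWY}.

\begin{theorem}[Tang--Yan \cite{TY}]\label{th:TY}
A closed hypersurface of $\Sp^{n+1}(1)$, $n\ge4$, with $R\ge0$ and constant $f_1,\dots,f_{n-1}$ is isoparametric.
\end{theorem}

\subsection{Dimension Four and the Third Power Sum}
For $n=4$, the analogue of Chang's step is to remove the hypothesis $R\geq0$ from Theorem~\ref{th:TY}. This has been done on two hypersurfaces of the parameter space $(H,S,f_3)$. The first is $H=0$, where earlier results are due to Deng--Gu--Wei \cite{DGW}, Cheng--Li \cite{CL} and Spruck--Xiao \cite{SX}.

\begin{theorem}[He--Xu--Zhao \cite{HXZ}]\label{th:HXZ}
A closed minimal hypersurface of $\Sp^5(1)$ with constant $S$ and $f_3$ is isoparametric.
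\end{theorem}

The second is the Willmore locus $f_3=2HS-4H^3$.

\begin{theorem}[Deng--Kou \cite{DK}]\label{th:DK}
A closed hypersurface of $\Sp^5(1)$ with constant $H$, $S$ and $f_3$ is isoparametric if it is Willmore, or if it has exactly two distinct principal curvatures at some point.
\end{theorem}

In both settings the decisive integral identity comes from a weighted $3$-form, and all its terms have the same sign. For general $(H,S,f_3)$ they do not, and the problem was left open in \cite{DK}. For minimal hypersurfaces with constant Gauss--Kronecker curvature in place of $f_3$, see \cite{Cui,GLLY,DK2}.

\subsection{Main Results}

\begin{theorem}\label{th:main}
Let $M^4\to\Sp^5(1)$ be a closed connected immersed hypersurface with constant $H$, $S$ and $f_3$. Then $M^4$ is isoparametric. It therefore covers a geodesic sphere, a product $\Sp^1(r)\times\Sp^3(\sqrt{1-r^2})$ or $\Sp^2(r)\times\Sp^2(\sqrt{1-r^2})$, or a member of Cartan's family with four principal curvatures.
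\end{theorem}

The list is the classical one \cite{CR}. It gives a discreteness statement for every value of the mean curvature.

\begin{corollary}
Under the same hypotheses $R\ge0$, and $S-4H^2$ is one of the numbers
\[0,\qquad 4(1+H^2),\qquad \tfrac43\bigl(H\pm\sqrt{4H^2+3}\bigr)^2,\qquad 12(1+H^2).\]
\end{corollary}

Cheng, Chen and Li \cite{CCL} show that for $n\ge5$ a hypersurface with constant $H,S,f_3$ and at most four distinct principal curvatures is isoparametric. Their method needs a multiple principal curvature. Since the cases $n\le3$ are trivial, Theorem~\ref{th:main} supplies the only missing dimension for closed hypersurfaces.

\begin{corollary}
In every dimension, a closed hypersurface of $\Sp^{n+1}(1)$ with constant $H,S,f_3$ and at most four distinct principal curvatures at each point is isoparametric.
\end{corollary}

The case of nonconstant $f_3$ is not addressed here. Our proof uses Theorem~\ref{th:TY} but not Theorems~\ref{th:HXZ} and~\ref{th:DK}.

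Following Peng--Terng \cite{PT} and Chang \cite{Ch}, we differentiate Simons' identity at an extremal point. Instead of the Laplacian we use a combination of the operators $\mathring h^{ij}\nabla_i\nabla_j$ (compare \cite{CY}) and $(\mathring h^2)^{ij}\nabla_i\nabla_j$, where $\mathring h$ is the trace-free part of $h$. The combination is chosen so that each component of $\nabla^2h$ is weighted by the square of the sum of its four trace-free principal curvatures. With this weight the identity takes an explicit form whose sign can be determined. An $h$-weighted fourth-order identity also appears in the work of Guan and Zhao \cite{GZ} on three-dimensional self-shrinkers.

Section 2 derives the identity. Section 3 treats a point with two distinct principal curvatures, and Section 4 proves the integral inequalities. Sections 5 and 6 exclude a minimum point of $f_4$ with four and with three distinct principal curvatures, and Section 6 ends with the proof of Theorem~\ref{th:main}.

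\section{Basic Formulas}

From now on $H,S,f_3$ are constant. After passing to a cover, $M$ is oriented. Let $\lambda_i$ be the principal curvatures and $\mu_i=\lambda_i-H$ the eigenvalues of $\mathring h=h-Hg$. Put
\[\mu_{ij}=\mu_i-\mu_j,\qquad s_{ij}=\mu_i+\mu_j,\qquad s_{ijk}=s_{ij}+\mu_k,\qquad s_{ijkl}=s_{ijk}+\mu_l.\]
We may assume $\mathring h\neq0$. Rescale the sphere, which now has curvature $c>0$, and choose the normal so that
\[\textstyle\sum\mu_i^2=12,\qquad \sum\mu_i^3=24\gamma\ge0,\qquad\text{and } H\ge0\text{ if }\gamma=0 .\]
Define the constants
\[E=1-\gamma^2,\qquad \kappa=c+H^2,\qquad \rho=1-\kappa,\qquad\delta=H-\gamma,\qquad\chi=\rho-2\gamma\delta .\]
The sectional curvatures are $K_{ij}=\kappa+Hs_{ij}+\mu_i\mu_j$, and we use this formula also for $i=j$. In particular $R=-12\rho$. The characteristic polynomial of $\mathring h$ is
\begin{equation}\label{eq:P}
P(x)=x^4-6x^2-8\gamma x-t=(x^2-1)^2-4(x+\gamma)^2+u ,
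\end{equation}
where $t=\frac14\sum\mu_i^4-18$ and $u=4\gamma^2-1-t$ are functions on $M$. Thus $t$ differs from $f_4/4$ by a constant, and $M$ is isoparametric exactly when $t$ is constant. Write $p_i=P'(\mu_i)$.

Since $P$ has only real roots, $\gamma\le1$, and $\gamma=1$ forces the roots to be $-1,-1,-1,3$ everywhere. So let $\gamma<1$, and order $\mu_1\le\dots\le\mu_4$. The critical points of $P$ satisfy $-\sqrt3\le\xi_1<-1<\xi_2\le0<\sqrt3\le\xi_3$. The function $t$ takes values in an interval $[t_-,t_+]$, and the roots are simple in its interior. At $t_+$ we have $\mu_2=\mu_3=\xi_2$. At $t_-$ we have $\mu_1=\mu_2=\xi_1$, and there $\mu_3=\mu_4$ only if $\gamma=0$.

In a principal frame, the Codazzi and Ricci equations say that $h_{ijkl}$ is symmetric in all indices, except that
\begin{equation}\label{eq:ricci}
h_{iijj}-h_{jjii}=\mu_{ij}K_{ij}.
\end{equation}
Let $T_{ijkl}$ be its full symmetrization, and set
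\[Q_{ab}=\sum_{j,k} h_{ajk}h_{bjk},\qquad \mathcal T=\sum h_{ijk}h_{iab}h_{jbc}h_{kca},\qquad \vartheta_j=\sum_i\mu_i\mu_{ij}K_{ij}.\]
Simons' formula $\Delta\mathring h=(4\kappa-12)\mathring h+4H(\mathring h^2-3g)$, applied to $\tr\mathring h^2$ and $\tr\mathring h^3$, shows that
\begin{equation}\label{eq:simons}
|\nabla h|^2\quad\text{and}\quad \textstyle\sum\mathring h_{ab}Q_{ab}+8Ht\quad\text{are constant.}
\end{equation}
At a critical point of $t$, all four power sums are stationary. Hence
\begin{equation}\label{eq:trace}
\textstyle\sum_m\varphi(\mu_m)h_{mmk}=0\quad\text{for every function }\varphi\text{ and every }k.
\end{equation}

\begin{proposition}\label{prop:id}
At a critical point of $t$,
\begin{equation}\label{eq:id}
\begin{aligned}
0={}&\sum\mu_l\,s_{ijkl}\,h_{ijkl}^2-\sum\bigl(\tfrac32s_{ijkl}+3\mu_a\bigr)h_{aij}h_{akl}T_{ijkl}-6\sum_{i<j}\mu_{ij}^2K_{ij}\sum_ah_{aij}^2\\
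&-2\mathcal T-\tfrac32|Q|^2-\tfrac32\sum Q_{jj}\vartheta_j+\sum W_{ijk}h_{ijk}^2+12H\sum\mu_jt_{jj}.
\end{aligned}
\end{equation}
Here, with $s=s_{ijk}$ and the last sum counted with multiplicity,
\begin{align*}
W_{ijk}={}&\sum_{m=1}^4\mu_m(\mu_m+s)\bigl[2\kappa+H(s+\mu_m)+\mu_m(s-\mu_m)\bigr]\\
&+\sum_{m\in(i,j,k)}\mu_m(\mu_m+s)\bigl[\kappa+H(s-\mu_m)+\mu_m(s-2\mu_m)\bigr].
\end{align*}
\end{proposition}

\begin{proof}
Apply $\frac12\sum\mu_l^2\nabla_l\nabla_l$ to the first constant in \eqref{eq:simons} and $\frac32\sum\mu_l\nabla_l\nabla_l$ to the second, and add. The result is
\begin{align*}
0={}&\sum\mu_ls_{ijkl}\bigl(h_{ijkl}^2+h_{ijk}h_{ijkll}\bigr)+6\sum\mu_lh_{ail}h_{ajk}h_{ijkl}\\
&+\tfrac32\sum\mu_lh_{abll}Q_{ab}+12H\sum\mu_lt_{ll}.
\end{align*}
The Hessian of $\tr\mathring h^2$ and \eqref{eq:ricci} give $\sum_l\mu_lh_{abll}=-Q_{ab}-\delta_{ab}\vartheta_a$.

Let $v$ be a tangent vector and $v'=h(v)$. Three applications of the Ricci identity give
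\begin{align*}
h_{vvvmm}-h_{mmvvv}={}&(2c-\lambda_m^2)h_{vvv}+3\lambda_mh_{v'vv}\\
&+3v_m\bigl[(c-\lambda_m^2)h_{vvm}+2\lambda_mh_{v'vm}\bigr]+\cdots .
\end{align*}
The omitted terms are linear in the $h_{mmk}$, and by \eqref{eq:trace} they disappear on summing over $m$. Polarizing in $v$ produces the term with $W_{ijk}$. Next, differentiate $\tr\mathring h^2$ and $\tr\mathring h^3$ three times along the geodesic with velocity $v$:
\begin{align*}
\sum\mu_mh_{mmvvv}&=-3\sum h_{abv}h_{abvv},\\
\sum\mu_m^2h_{mmvvv}&=-3\sum s_{ab}h_{abv}h_{abvv}-2\tr(\nabla_vh)^3 .
\end{align*}
This eliminates the third derivatives of $h$. Finally, replace $h_{ijkl}$ by $T_{ijkl}$ in the terms linear in $\nabla^2h$. By \eqref{eq:ricci} and \eqref{eq:trace}, the only correction is the third sum in \eqref{eq:id}.
\end{proof}

\section{A Point with Two Distinct Principal Curvatures}

The following lemma is due to Deng--Gu--Wei \cite{DGW} for $H=0$ and to Deng--Kou \cite{DK} in general. We give a short direct proof. Tensors are extended complex linearly, and $Z=(e_1-\mathrm ie_2)/\sqrt2$.

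\begin{lemma}\label{lem:22}
If $\mu_1=\mu_2=-\mu_3=-\mu_4=:\mu$ at some point, then $\nabla h\equiv0$.
\end{lemma}

\begin{proof}
Here $\gamma=0$ and $t=t_-$, so \eqref{eq:trace} holds. Nearby, $TM$ splits into two $h$-invariant plane fields. Put $V=(e_3-\mathrm ie_4)/\sqrt2$, $r=h(Z,Z)$ and $\tilde r=h(V,V)$. The eigenvalues of $\mathring h$ have the form $\mu'\pm|r|$ and $-\mu'\pm|\tilde r|$, so $\gamma=0$ means $|r|=|\tilde r|$.

The real linear forms $\ell(v)=h_{ZZv}$ and $\tilde\ell(v)=h_{VVv}$ therefore have equal modulus. After rotating $V$, and conjugating it if necessary, we have $\ell=\tilde\ell$. Then \eqref{eq:trace} gives $\ell(\bar Z)=\ell(\bar V)=0$ and $h_{Z\bar Vv}=0$ for all $v$. Moreover, $\ell$ determines $\nabla h$ at the point. Suppose $\ell\ne0$.

Transport $Z$ and $V$ along a geodesic by the connections of the two plane fields. Since $h_{Z\bar Vv}=0$, the second derivatives of $r$ and $\tilde r$ are $h_{ZZvv}$ and $h_{VVvv}$. The cubic terms of $|r|^2=|\tilde r|^2$ give
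\[\re\bigl(\overline{\ell(v)}\,(h_{ZZvv}-h_{VVvv})\bigr)=0 .\]
The antiholomorphic part of this identity yields $h_{ZZ\bar Z\bar Z}=h_{VV\bar Z\bar Z}$ and $h_{ZZ\bar V\bar V}=h_{VV\bar V\bar V}$. By the Ricci identity, $h_{VV\bar Z\bar Z}$ and $h_{ZZ\bar V\bar V}$ are conjugate. On the other hand, the Hessians of $H$ and $S$ give
\[4\mu\, h_{ZZ\bar Z\bar Z}=-Q_{Z\bar Z},\qquad 4\mu\, h_{VV\bar V\bar V}=Q_{V\bar V}.\]
Hence $|\nabla h|^2=2Q_{Z\bar Z}+2Q_{V\bar V}=0$, a contradiction. So $\ell=0$, and \eqref{eq:simons} finishes the proof.
\end{proof}

\section{Integral Inequalities}

In Sections 4--6 we assume that $t$ is not constant. By Lemma~\ref{lem:22}, $\mu_4$ is simple everywhere. By Theorem~\ref{th:TY}, $\rho>0$. Since $M$ is real analytic, the set $M_0=\{t_-<t<t_+\}$ is open and dense.

On $M_0$ we have $e_k(\mu_i)=t_k/p_i$. Put $a_{ik}=e_k(\mu_i)/\mu_{ik}$. The structure equations give $\dv e_k=-\sum_ia_{ik}$ and
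\[K_{ij}=e_j(a_{ij})+e_i(a_{ji})-a_{ij}^2-a_{ji}^2+\sum_{k\ne i,j}\Bigl(\frac{2h_{ijk}^2}{\mu_{ki}\mu_{kj}}-a_{ik}a_{jk}\Bigr).\]
Take any functions $\psi_i$ and put $w_{ij}=(\psi_i-\psi_j)/\mu_{ij}$. In the sum $\sum w_{ij}K_{ij}$ the terms $h_{ijk}^2$ cancel, and
\begin{equation}\label{eq:div}
\sum_{i<j}w_{ij}K_{ij}=\dv\mathcal V+\sum_kL_k,\qquad \mathcal V=\sum_{i\ne k}w_{ik}a_{ik}e_k,
\end{equation}
where, with $i,j\ne k$,
\[L_k=\sum_{i<j}(w_{ik}+w_{jk}-w_{ij})a_{ik}a_{jk}-\sum_ia_{ik}e_k(w_{ik}).\]
This is the vector form of the $3$-form method of \cite{AB,TWY,CL}. If $\psi_i=\psi(\mu_i)$ for a polynomial $\psi$ of degree at most three, the residue theorem gives
\begin{equation}\label{eq:V}
\mathcal V=\sum_k\frac{(\psi'P''-\psi''P')(\mu_k)}{2p_k^2}\,t_ke_k .
\end{equation}

\begin{proposition}\label{prop:global}
We have $0\le2\delta\le\rho$ and $\rho+2\gamma\delta+\delta^2<E$.
\end{proposition}

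\begin{proof}
The last inequality is just $c>0$.

\textbf{Step 1: $\delta\ge0$.} This is the cut-off argument of \cite{SX,HXZ,DK}. For $\gamma=0$ the claim is our normalization, so let $\gamma>0$. For $\psi=x^2$ the left side of \eqref{eq:div} equals $24\delta$. As computed in \cite{CL,DK},
\[L_k=\frac{64\gamma(9-\mu_k^2)}{p_1p_2p_3p_4}\,t_k^2\ge0 .\]
Choose $\phi(t)$ vanishing near $t_\pm$ and equal to $1$ on $[t_-+\epsilon,t_+-\epsilon]$, monotone on the two end intervals, with $|\phi'|\le2/\epsilon$. Then
\[24\delta\int\phi\ge-8\int\phi'\sum_k(\mu_k^3+\gamma)\,t_k^2/p_k^2 .\]
At a critical point $\xi$ of $P$ we have $\xi^3+\gamma=\frac32\xi(\xi^2-1)$, which is negative at $\xi_1$ and positive at $\xi_2$. So on each end interval the two colliding roots contribute nonnegatively. For the other two roots, $|p_k|$ is bounded below. Also $|\nabla t|^2=O(\epsilon)$ there, because $t-t_-$ and $t_+-t$ are smooth and nonnegative. The contribution of these roots is thus bounded by a multiple of the volume of $\{\phi'\ne0\}$, which tends to $0$. Hence $\delta\ge0$.

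\textbf{Step 2: $2\delta\le\rho$.} Take $\psi_4=p_4$ and $\psi_1=\psi_2=\psi_3=0$. For $\{i,j,k\}=\{1,2,3\}$ we get $w_{k4}=\mu_{4i}\mu_{4j}$ and
\[L_k=-\frac{\mu_{4i}+\mu_{4j}}{\mu_{4k}}\,e_k(\mu_4)^2\le0,\qquad L_4=\Bigl(1-\sum_{j<4}\mu_{4j}\sum_{j<4}\mu_{4j}^{-1}\Bigr)e_4(\mu_4)^2\le0 .\]
Let $\mathcal B$ be the inverse of $\mu_4-\mathring h$ on $e_4^\perp$, extended by zero. Then
\[\mathcal V=p_4\bigl(\mathcal B^2\nabla\mu_4-\tr(\mathcal B^2\nabla_{e_4}h)\,e_4\bigr),\]
which is smooth on all of $M$. Put $F_1=\mu_4^2-1>0$ and $F_2=2(\mu_4+\gamma)>0$, so that $u=F_2^2-F_1^2$. The left side of \eqref{eq:div} is $6(u-\rho F_1+2\delta F_2)$, and therefore
\begin{equation}\label{eq:top}
\int_M(u-\rho F_1+2\delta F_2)\le0 .
\end{equation}
The line field of $\mu_4$ shows that the Euler characteristic of $M$ is zero. Since
\[K_{12}K_{34}+K_{13}K_{24}+K_{14}K_{23}=3(u+\rho^2-4\delta^2),\]
the Gauss--Bonnet formula gives $\int_Mu=(4\delta^2-\rho^2)\operatorname{vol}M$.

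Suppose $2\delta>\rho$. Then $\int_M u>0$. The sum $F_1+F_2$ is a positive decreasing function of $u$; let $F_0$ be its value at $u=0$. Then
\[u-\rho F_1+2\delta F_2\ge u+\frac{\rho u}{F_1+F_2}\ge\Bigl(1+\frac\rho{F_0}\Bigr)u ,\]
which contradicts \eqref{eq:top}.
\end{proof}

\section{Four Distinct Principal Curvatures at the Minimum}

\begin{proposition}\label{prop:4}
The minimum of $t$ is not attained in $M_0$.
\end{proposition}

Suppose it is, and work at the minimum point. For $\{i,j,k,l\}=\{1,2,3,4\}$ write
\begin{gather*}
y_l=h_{ijk},\qquad X_l=y_l^2,\qquad m_a=\sum\mu_l^aX_l,\\
z_j=t_{jj}\ge0,\qquad Y_j=z_j/p_j^2,\qquad q_j=\mu_j/p_j .
\end{gather*}
All components $h_{iik}$ vanish. Second-order perturbation of the eigenvalues gives
\begin{equation}\label{eq:second}
\begin{gathered}
h_{iijj}=\frac{z_j}{p_i}-\frac{2X_l}{\mu_{ik}}-\frac{2X_k}{\mu_{il}},\qquad h_{iijk}=\frac{t_{jk}}{p_i}-\frac{2y_jy_k}{\mu_{il}},\\
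h_{jjjj}=\frac{z_j}{p_j},\qquad h_{jjjk}=\frac{t_{jk}}{p_j}.
\end{gathered}
\end{equation}
The sums $\sum_i\mu_i^ah_{iijj}$ for $a=0,1,2,3$ are therefore
\begin{equation}\label{eq:b}
\begin{gathered}
0,\qquad -2(m_0-X_j),\qquad 2(\mu_jm_0+m_1-2\mu_jX_j),\\
z_j-2(6m_0+\mu_jm_1)+2(6+\mu_j^2)X_j .
\end{gathered}
\end{equation}
Sum \eqref{eq:ricci} against $\mu_i$, $\mu_i^2$ and $\mu_i^2\mu_j$, and use the first three of these. We obtain
\begin{equation}\label{eq:m}
m_0=16E+8\chi,\qquad m_1=4H(8E-u)-3\gamma m_0,\qquad m_2=5m_0-8(8E-u).
\end{equation}

\subsection{Two Consequences of Minimality}

\begin{lemma}\label{lem:zero}
At least one $y_l$ vanishes.
\end{lemma}

\begin{proof}
Near our point, \eqref{eq:m} holds up to terms quadratic in $\nabla t$. Hence $\sum_l\mu_l^ay_le_m(y_l)=0$ for $a=0,1,2$, so $p_ly_le_m(y_l)$ does not depend on $l$. By \eqref{eq:second}, $e_l(y_l)=h_{1234}$, and for $\{m,l,j,k\}=\{1,2,3,4\}$,
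\[e_m(y_l)=\frac{t_{jk}}{p_m}+\frac{\eta_{ml}\,y_jy_k}{p_l},\qquad \eta_{ml}=\mu_{mj}\mu_{lk}+\mu_{mk}\mu_{lj}.\]
If no $y_l$ vanishes, then $e_m(y_l)=h_{1234}\,p_my_m/(p_ly_l)$. Eliminating $t_{jk}$ between $e_m(y_l)$ and $e_l(y_m)$ gives
\[h_{1234}\,(p_m^3X_m-p_l^3X_l)=y_1y_2y_3y_4\,\eta_{ml}\,(p_m^2-p_l^2).\]
Sum this over $(m,l)=(2,3),(3,4),(4,2)$. The left side becomes zero. The right side becomes a nonzero multiple of
\[\mu_{21}^3\mu_{23}\mu_{24}+\mu_{31}^3\mu_{32}\mu_{34}+\mu_{41}^3\mu_{42}\mu_{43},\]
which is positive by Schur's inequality. This is a contradiction.
\end{proof}

For a root $x$ of $P$ put $p=P'(x)$, $U=1-x^2$, $n=4E+u$ and $\omega=U^2+4E-\gamma p/3$. From $4(x+\gamma)^2=u+U^2$ and $2x(x+\gamma)=(x+\gamma)^2-U+E$ we get
\begin{equation}\label{eq:U}
\begin{aligned}
a&:=-(x+\gamma)p=2u+\tfrac12nU+\tfrac12U^3,& b&:=-xp=n-3U^2,\\
\tfrac1{16}p^2&=u+\tfrac12nU-\tfrac12U^3,&\omega&=\tfrac13(8E+u)+\tfrac16nU+2U^2+\tfrac16U^3 .
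\end{aligned}
\end{equation}
A subscript $j$ denotes the value at $x=\mu_j$.

\begin{lemma}\label{lem:range}
We have $\rho=\sum U_jY_j$ and $u=\sum\omega_jY_j$. Moreover $5E\rho\le u\le\min(8E,\,5.63)$.
\end{lemma}

\begin{proof}
Evaluate \eqref{eq:div} and \eqref{eq:V} at our point, with $\psi=x,x^2,x^3$. This gives
\begin{gather*}
\rho=\sum(1-\mu_j^2)Y_j,\qquad 3\delta=\sum(\mu_j^3+\gamma)Y_j,\\
u-5\rho+4\gamma\delta=\sum(\mu_j^4+3\mu_j^2+4\gamma\mu_j)Y_j,
\end{gather*}
and the two formulas follow. As a polynomial in $(x,\gamma)$, $\omega$ is concave in $\gamma$. It is positive for $\gamma=0$ and equals $(x+1)^2(x^2-\frac{10}3x+\frac{11}3)\ge0$ for $\gamma=1$. So $\omega>0$ and $u\ge0$. For $U\ge0$, \eqref{eq:U} then gives $\omega\ge\frac83E+\frac23EU+2U^2\ge5EU$. Hence $u\ge5E\rho$.

The inequality $P(\xi_1)\le0$ reads $u\le(\xi_1^2-1)^3$. Since $4E=(\xi_1^2-1)^2(4-\xi_1^2)$, it implies $u\le8E$. As $\rho>0$, some root lies in $(-1,1)$. But $P(-1)\ge P(1)$, and $P$ first increases and then decreases on $[-1,1]$. So $P(1)<0$, that is, $u<4(1+\gamma)^2$. This bound increases with $\gamma$, while $(\xi_1^2-1)^3$ decreases. They agree at $\gamma=5/27$, with value $(16/9)^3<5.63$.
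\end{proof}

\subsection{The Identity in Closed Form}
For $i\neq j$ put $Z_{ij}=(z_i+z_j)/(2\mu_{ij}^2)$, and define
\begin{align*}
\mathcal X={}&12\sum q_jz_j(m_0-X_j)+24\sum_{j\ne k}q_jt_{jk}y_jy_k,\\
\mathcal D={}&(3264+3648\gamma^2)\chi-6912E\gamma\delta-1632\chi^2+2304\gamma\chi\delta-9792E\delta^2-144E\rho^2\\
&+u\,(432\rho+576\gamma\delta-36\rho^2+576\delta^2).
\end{align*}

\begin{lemma}\label{lem:closed}
At our point,
\begin{equation}\label{eq:closed}
\begin{aligned}
0\ge{}&6\sum_{i<j}Z_{ij}^2+(1728-480E-60u)u+\mathcal D+\mathcal X\\
&+\sum Y_j\bigl[-72K_{jj}a_j-6m_1p_j+12H\mu_jp_j^2\bigr].
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We evaluate \eqref{eq:id}. The component $h_{1234}$ does not occur, since $s_{1234}=0$. The components $h_{jjjj}$ and $h_{jjjk}$ contribute only squares to the first two sums, and we discard these.

Each $h_{iijk}$ contributes $3\mu_{il}^2h_{iijk}^2+12s_{jk}y_jy_kh_{iijk}$. By \eqref{eq:second}, the total of these terms is a sum of squares plus
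\[24\sum_{j<k}\bigl[X_jX_k+(q_j+q_k)t_{jk}y_jy_k\bigr].\]

Now fix $i<j$. Abbreviate $T=T_{iijj}$, $s=s_{ij}$, $K=K_{ij}$, $\hat X=m_0-X_i-X_j$ and $N=2(\mu_i^2+\mu_i\mu_j+\mu_j^2)-6$. This pair contributes to the first three sums
\[6s^2T^2-6s\mu_{ij}^2KT+\tfrac32s^2\mu_{ij}^2K^2+12(m_1-\mu_iX_i-\mu_jX_j)T-6\mu_{ij}^2K\hat X .\]
We have $N+s\mu_{ij}=p_i/\mu_{ij}$. Together with \eqref{eq:ricci} and \eqref{eq:second}, this gives the key relation
\[sT=Z_{ij}-\hat X-\tfrac12NK .\]
The contribution of the pair therefore equals
\[6Z_{ij}^2+\Phi_{ij}T-6\hat X^2-6\hat X(N+\mu_{ij}^2)K-\tfrac32(N^2-s^2\mu_{ij}^2)K^2,\]
where
\[\Phi_{ij}=12(m_1-sm_0+\mu_jX_i+\mu_iX_j)-18s(\mu_i^2+\mu_j^2-2)K .\]
The expression $\Phi_{ij}$ makes sense for $i=j$, and $\sum_{i<j}\Phi_{ij}T=\frac12\sum_{i,j}\Phi_{ij}h_{iijj}-\frac12\sum\Phi_{jj}z_j/p_j$. Using \eqref{eq:b} and $P(\mu_i)=0$ we find
\begin{align*}
\tfrac12\sum_{i,j}\Phi_{ij}h_{iijj}={}&48m_0^2+24\sum X_j^2+6\sum(m_0-X_j)\vartheta_j-9\sum K_{jj}z_j\\
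&+216(\kappa+2\gamma H)m_0-144(2H+\gamma)m_1+72m_2,\\
-\tfrac12\sum\Phi_{jj}z_j/p_j={}&9\sum K_{jj}z_j+\sum Y_j(-72K_{jj}a_j-6m_1p_j)+12\sum q_jz_j(m_0-X_j),\\
\sum_{i<j}\hat X^2={}&m_0^2+2\sum X_j^2,\\
\sum_{i<j}\hat X(N+\mu_{ij}^2)K={}&3\bigl[(18\kappa+24\gamma H-60-2t)m_0-8(H+\gamma)m_1+(10-2\kappa)m_2\bigr],\\
\sum_{i<j}(N^2-s^2\mu_{ij}^2)K^2={}&2\bigl[512E^2+64Eu+20u^2-144u\chi+12(4E+u)\rho^2+192(E+u)\delta^2\bigr].
\end{align*}
The remaining terms of \eqref{eq:id} are given by
\begin{gather*}
\mathcal T=6m_0^2,\quad |Q|^2=12m_0^2,\quad Q_{jj}=2(m_0-X_j),\quad\vartheta_j=12(\kappa+2\gamma H+2\gamma\mu_j-\mu_j^2),\\
\textstyle\sum W_{ijk}h_{ijk}^2=6\bigl[(36\kappa-216-12t)m_0-24\delta m_1+24m_2\bigr].
\end{gather*}
On adding, the sums $\sum X_j^2$ and $\sum K_{jj}z_j$ cancel. By \eqref{eq:m}, the terms free of $\nabla^2t$ add up to $(1728-480E-60u)u+\mathcal D$.
\end{proof}

\subsection{Estimates}
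We now show that the right side of \eqref{eq:closed} is positive.

\begin{lemma}\label{lem:est}
With $A_0=1728-480E-132u+\frac32nu$, we have
\begin{enumerate}
\item[(i)] $\mathcal X\ge m_0\sum Y_j\bigl(-6b_j-72\mu_j^2-\frac98p_j^2\bigr)$;
\item[(ii)] $6\sum Z_{ij}^2+(1728-480E-60u)u\ge\sum Y_j\bigl[A_0\omega_j+12u\bigl(36U_j^2+8b_j-\frac3{16}p_j^2\bigr)\bigr]$;
\item[(iii)] $\mathcal D\ge384\rho u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\nabla^2t\ge0$, we have $2|q_jt_{jk}|\le8q_j^2z_j+z_k/8$. Put $w_j=8q_j^2+\frac18\ge2|q_j|$. By Lemma~\ref{lem:zero}, $|y_j|\sum_{k\ne j}|y_k|\le\sqrt{2X_j(m_0-X_j)}$. Therefore
\begin{align*}
\mathcal X&\ge12\sum z_j\Bigl[q_j(m_0-X_j)-w_j\sqrt{2X_j(m_0-X_j)}\Bigr]\\
&\ge6m_0\sum z_j\Bigl(q_j-\sqrt{q_j^2+2w_j^2}\Bigr)\ge m_0\sum z_j(6q_j-9w_j).
\end{align*}

(ii) Use $Z_{ij}^2\ge2\theta_{ij}Z_{ij}-\theta_{ij}^2$ with $\theta_{ij}=2u(1-\mu_{ij}^2/16)$, together with
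\[\sum_{i<j}(1-\mu_{ij}^2/16)^2=3-n/16,\qquad p_j^2\sum_{i\ne j}\mu_{ij}^{-2}=36U_j^2+8b_j,\qquad u=\sum\omega_jY_j .\]

(iii) Put $m=1-\gamma$ and $w=\rho-2\delta\ge0$, so that $\chi=w+2m\delta$. The terms of $\mathcal D$ that are linear in $(\rho,\delta)$ and free of $u$ equal $(3264+3648\gamma^2)w+384m^2(16+m)\delta$. Proposition~\ref{prop:global} gives
\[\rho\le1,\qquad 2\delta+\frac{\delta^2}{2-m}\le m,\qquad w+4\delta\le1+2\delta-\delta^2\le1.66 .\]
So the negative quadratic terms containing $w$ total at least $-1776w(w+4\delta)\ge-3264w$. Since $u\ge10E\delta$, the terms containing $u$ exceed $384\rho u$ by at least $E\delta^2(240+5760(\gamma+\delta))$. Hence
\[\mathcal D-384\rho u\ge m\delta\bigl[384m(16+m)-\delta J(\delta)\bigr],\]
where $J(\delta)=4128+18288m-5760m^2-5760(2-m)\delta$. The function $\delta J(\delta)$ increases on $[0,m/2]$.

If $m\le0.8$, then $J(m/2)=4128+12528m-2880m^2\le768(16+m)$. If $m\ge0.8$, then $\delta\le0.44m$ and $J(0.44m)\le4128+13220m-3225m^2\le872(16+m)$. In both cases the bracket is nonnegative.
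\end{proof}

Insert Lemma~\ref{lem:est}, \eqref{eq:m} and $K_{jj}=E+(\mu_j+\gamma)^2-\rho+2\delta\mu_j$ into \eqref{eq:closed}. We get $0\ge\sum Y_j\Psi_j$, where
\begin{align*}
\Psi={}&F+\rho(384\omega+72a)+\chi\bigl[48(x+3\gamma)p-576x^2-9p^2\bigr]+\delta p\Lambda,\\
F={}&A_0\omega-(42n+18U^2)a+24ub+12b(a-b)-16E\bigl(72x^2+\tfrac98p^2\bigr)\\
&+12u\bigl(36U^2+8b-\tfrac3{16}p^2\bigr),\\
\Lambda={}&\Lambda_0-72U+54U^2,\qquad\Lambda_0=30u-168E .
\end{align*}
The coefficient of $\chi$ is nonpositive. For $p<0$ this is clear, because $48xp\le576x^2+9p^2$. If $p>0$, then $x=\mu_4\ge\sqrt3$ or $x=\mu_2\le-\gamma$, the latter because $P(-\gamma)=E^2+u>0$. In both cases $|x+3\gamma|\le3|x|$, which suffices.

Now use $\chi\le\rho$, $2\delta\le\rho$ and $|p\Lambda|\le12p^2+\Lambda^2/48$. By \eqref{eq:U} we obtain $\Psi\ge F+\rho G$, where
\[F=\sum_{i=0}^3c_iU^i-108U^4-27U^5,\qquad G=g_0+g_1U+g_2U^2+229U^3-\tfrac{243}8U^4,\]
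with
\begin{align*}
c_0&=3456E-1472E^2+(576-656E+16E^2)u-(32-6E)u^2+\tfrac12u^3,\\
c_1&=n\bigl(288-284E-55u+Eu+\tfrac14u^2\bigr)+1152E,\\
c_2&=3456-672E-228u+12Eu+3u^2,\\
c_3&=288-104E-46u+Eu+\tfrac14u^2,\\
g_0&=1408E-160u-576-\tfrac1{96}\Lambda_0^2,\qquad g_1=576-620E-47u,\qquad g_2=426-\tfrac98\Lambda_0 .
\end{align*}

\begin{lemma}\label{lem:num}
If $0<E\le1$, $0\le u\le\min(8E,5.63)$, $0\le\rho\le E$ and $U\le1$, then $F+\rho G>0$.
\end{lemma}

\begin{proof}
We have $-168\le\Lambda_0\le9u$, so $g_2\ge368$. Also $-309\le g_1\le576(1-E)$. Next,
\begin{equation}\label{eq:c0}
c_0\ge E(3456-1472E-195u)+390u(1-E).
\end{equation}
Indeed, the difference is $u(186-71E+16E^2-32u+6Eu+\frac12u^2)$. The bracket decreases in $u$ and in $E$, and it is positive at $(E,u)=(1,5.63)$.

\emph{Case $0\le U\le1$.} By monotonicity, $c_2\ge1660$ and $c_3\ge-62$. Also $c_1\ge1152E-54nu\ge-316u$. Hence
\[F\ge c_0-316uU+1460U^2\ge c_0-97u\ge E(3456-1472E-292u)>0 .\]
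Moreover $G\ge g_0-65$, so
\[F+EG\ge E\bigl(2815-64E-452u-\tfrac1{96}\Lambda_0^2\bigr).\]
This is positive: for $u\le4$ use $|\Lambda_0|\le168$, and for $u\ge4$ use $|\Lambda_0|\le51$. The claim follows by linearity in $\rho$.

\emph{Case $U=-s\le0$.} Write $F+\rho G=d_0-d_1s+s^2d_2(s)$, with $d_i=c_i+\rho g_i$ for $i=0,1$. Since $c_2\geq3456-672E-228u$ and $c_3\le288-104E-43u$,
\begin{align*}
d_2(s)\ge{}&3456-288s-108s^2+27s^3-u(228-43s)\\
&+E(104s-672)+\rho(368-229s-31s^2).
\end{align*}
The right side is affine in $(u,E,\rho)$. At the six vertices of $\{0\le u\le5.63,\ 0\le\rho\le E\le1\}$ it is a cubic in $s$ whose minimum on $s\ge0$ exceeds $680$. The smallest minimum is about $688$, attained at the vertex $(5.63,1,1)$.

By \eqref{eq:c0},
\[d_0\ge E\min\bigl\{3456-1472E-195u,\ 2880-64E-355u-\tfrac1{96}\Lambda_0^2\bigr\}+390u(1-E)>0 .\]
On the other hand,
\begin{align*}
d_1&\le2880E-1712E^2+288u(1-E)-204Eu-52u^2\\
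&\le2880E-1712E^2+399(1-E)^2\le1225 .
\end{align*}
Comparing the bound for $d_0$ with the first bound for $d_1$ gives
\[2d_0-d_1\ge E\min\bigl\{4032-1232E-186u,\ 2880-506u+52u^2-\tfrac1{48}\Lambda_0^2\bigr\}>0 .\]
So either $d_1\le0$, or $d_1^2\le2450\,d_0<4\cdot680\,d_0$. In both cases $d_0-d_1s+680s^2>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:4}]
By Proposition~\ref{prop:global} and Lemmas~\ref{lem:range} and~\ref{lem:num}, every $\Psi_j$ is positive. Since $\sum Y_j\Psi_j\le0$, all $Y_j$ vanish. Then $\rho=\sum U_jY_j=0$, a contradiction.
\end{proof}

\section{Three Distinct Principal Curvatures at the Minimum}

\begin{proposition}\label{prop:3}
There is no point at which $\mu_1=\mu_2<\mu_3<\mu_4$.
\end{proposition}

\begin{proof}
At such a point $t=t_-$, so \eqref{eq:trace} and \eqref{eq:id} hold. Both are homogeneous under scaling, so we may renormalize by $\mu_{31}=1$ and $\mu_{41}=\beta=1+\ep$, with $\ep>0$. Put
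\[\sigma=1+\beta=-4\mu_1,\qquad \ell_0=\frac\sigma{2\beta},\qquad\ell_3=-\frac\beta\ep,\qquad\ell_4=\frac1{\beta\ep}.\]

\textbf{Step 1: the components.} By \eqref{eq:trace}, up to conjugation the only components of $\nabla h$ are
\[\zeta=h_{ZZZ},\qquad a_3=h_{ZZ3},\qquad a_4=h_{ZZ4},\qquad b=h_{Z34}.\]
Write $C=|\zeta|^2$, $A=|a_3|^2$, $A'=|a_4|^2$, $B=|b|^2$ and $\nu=2\re(a_3\bar a_4)$. The Hessians of $f_1,f_2,f_3$ vanish. They determine all components of $\nabla^2h$ except
\[\Omega=h_{ZZZZ},\qquad\Xi_3=h_{ZZZ3},\qquad\Xi_4=h_{ZZZ4},\qquad\Theta=h_{ZZ34}.\]
Namely, $h_{ZZZ\bar Z}=0$, $h_{33ZZ}=-h_{44ZZ}=2b^2/\ep$, $h_{ZZ\bar Z\bar Z}=\ell_0C+A+A'/\beta$, and
\begin{align*}
h_{33Z3}&=\ell_3\zeta\bar a_3,&h_{44Z3}&=\ell_4\zeta\bar a_3-2a_4\bar b/\beta,&h_{Z\bar ZZ3}&=\ell_0\zeta\bar a_3+a_4\bar b/\beta,\\
h_{44Z4}&=\ell_4\zeta\bar a_4,&h_{33Z4}&=\ell_3\zeta\bar a_4-2a_3\bar b,&h_{Z\bar ZZ4}&=\ell_0\zeta\bar a_4+a_3\bar b,\\
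h_{3334}&=\ell_3\nu,&h_{4434}&=\ell_4\nu,&h_{Z\bar Z34}&=\ell_0\nu,\\
h_{3333}&=2\ell_3A,&h_{33Z\bar Z}&=\ell_3C-2A+2B/\ep,&h_{Z\bar Z33}&=2\ell_0A+2B/\beta,\\
h_{4444}&=2\ell_4A',&h_{44Z\bar Z}&=\ell_4C-2A'/\beta-2B/\ep,&h_{Z\bar Z44}&=2\ell_0A'+2B,\\
&&h_{3344}&=2\ell_3A'-4B,&h_{4433}&=2\ell_4A-4B/\beta .
\end{align*}
The Hessian of $f_4$ then gives $t_{Z\bar Z}=\beta C$, $t_{33}=2\beta A$ and $t_{44}=2\beta A'$.

Let $K_0=c+\lambda_1^2>0$. Then $K_{13}=K_0+\lambda_1$, $K_{14}=K_0+\beta\lambda_1$ and $K_{34}=K_0+\sigma\lambda_1+\beta$. The three equations \eqref{eq:ricci} are equivalent to
\begin{equation}\label{eq:lin}
\begin{aligned}
\beta^2\ep^2K_0&=-(\beta^4+1)C-\beta^2\ep(3\beta+1)A+\ep(\beta+3)A'+4\beta^2B,\\
\beta^2\ep^2\lambda_1&=(\beta^3+1)C+\beta\ep(3\beta+1)A-\ep(\beta+3)A'-2\beta\sigma B,\\
\beta^2\ep^2&=-(\beta^2+1)C-(3\beta^2-2\beta-3)A+(3\beta^2+2\beta-3)A'+(6\beta^2-8\beta+6)B .
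\end{aligned}
\end{equation}
In particular, $C,A,A',B$ are not all zero.

\textbf{Step 2: the identity.} We have
\begin{gather*}
Q_{Z\bar Z}=C+2(A+A'+B),\quad Q_{ZZ}=2b^2,\quad Q_{33}=2A+4B,\quad Q_{44}=2A'+4B,\\
Q_{34}=\nu,\quad Q_{Z3}=\zeta\bar a_3+2a_4\bar b,\quad Q_{Z4}=\zeta\bar a_4+2a_3\bar b,\\
\mathcal T=6(A-A')^2+6\nu^2+24B(A+A'+B).
\end{gather*}
The second term of \eqref{eq:id}, with its sign, is the real part of
\begin{align*}
&\tfrac32\bigl[3\sigma C+(3\beta-1)A+(3-\beta)A'\bigr]h_{ZZ\bar Z\bar Z}+\tfrac32\bigl[(3\beta-1)\bar a_3^2+(3-\beta)\bar a_4^2\bigr]\Omega\\
&+6\sigma(\bar\zeta b\Theta+\ell_0\nu^2)+6(3\beta+1)\bar\zeta a_3h_{Z\bar ZZ3}+6(\beta+3)\bar\zeta a_4h_{Z\bar ZZ4}\\
&+6\ep\bigl[\bar a_3b(2h_{33Z4}+h_{Z\bar ZZ4})-\bar a_4b(2h_{44Z3}+h_{Z\bar ZZ3})+\bar a_3\bar b\,\Xi_4-\bar a_4\bar b\,\Xi_3\bigr]\\
&+6(3\beta-1)A\,T_{Z\bar Z33}+6(3-\beta)A'\,T_{Z\bar Z44}-6\sigma B\,(T_{Z\bar Z33}+T_{Z\bar Z44}+T_{3344}).
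\end{align*}
With $\varsigma=3\beta^2-2\beta+3$, the last two terms of \eqref{eq:id} add up to
\begin{align*}
&K_0\bigl[\tfrac12(9\beta^2+2\beta+9)C+\tfrac92\varsigma(A+A'+2B)\bigr]\\
&+\lambda_1\sigma\bigl[-7\beta C+3(\beta+3)A+3\beta(3\beta+1)A'+6\varsigma B\bigr]\\
&+\bigl[-4\beta^2C+\tfrac32(3-\beta)(\beta^2+2\beta-1)A+\tfrac32\beta(3\beta-1)(1+2\beta-\beta^2)A'\\
&\qquad-3(3\beta^4-7\beta^3+4\beta^2-7\beta+3)B\bigr].
\end{align*}
Replace the factors $K_0$, $\lambda_1$ and $1$ in front of these three brackets by the linear forms from \eqref{eq:lin}. Then \eqref{eq:id} becomes
\begin{equation}\label{eq:wall}
0=\mathcal F+24\re(\zeta b\bar a_3\bar a_4)+24AA'+\Bigl(\frac{4(\beta^2+1)}{\ep^2}+3\beta+\frac3\beta-9\Bigr)\nu^2+\frac{\Gamma}{\beta^2\ep^2},
\end{equation}
where
\begin{align*}
\mathcal F={}&\tfrac12\sigma^2|\Omega|^2+2\beta^2|\Xi_3|^2+2|\Xi_4|^2\\
&+\re\Bigl\{\tfrac32\bigl[(3\beta-1)\bar a_3^2+(3-\beta)\bar a_4^2\bigr]\Omega+6\ep\,\bar b\,(\bar a_3\Xi_4-\bar a_4\Xi_3)+6\sigma\bar\zeta b\Theta\Bigr\}.
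\end{align*}
The coefficient of $\nu^2$ is positive. The term $\Gamma$ is the quadratic form in $C,A,A',B$ with the following coefficients.
\[
\begin{array}{c|rrrrrrr}
 &1&\ep&\ep^2&\ep^3&\ep^4&\ep^5&\ep^6\\\hline
B^2&0&0&72&144&99&27&0\\
CB&80&240&272&144&38&6&0\\
C^2&-40&-120&-176&-152&-77.5&-21.5&-2.625\\
AB&24&30&69&60&-19.5&-16.5&0\\
A'B&24&114&279&396&274.5&67.5&0\\
A^2&28&27&-40.5&-160&-234&-144&-30.5\\
A'^2&28&141&244.5&288&153&27&0\\
CA&0&-101&-311.5&-408.5&-287.5&-105.5&-16\\
CA'&0&101&193.5&172.5&79&15&0\\
AA'&24&72&132&144&84&24&0
\end{array}
\]

\textbf{Step 3: the undetermined components.} The equation $\nabla_Z|\nabla h|^2=0$ reads
\[\bar\zeta\Omega+3\bar a_3\Xi_3+3\bar a_4\Xi_4+6\bar b\,\Theta+3a_3\overline{h_{Z\bar ZZ3}}+3a_4\overline{h_{Z\bar ZZ4}}+6\ell_0b\nu=0 .\]
Put $\Pi=|\zeta a_3a_4b|$. Since $2\sigma\ell_0\le4+\ep$, this gives
\[6\sigma|\zeta b\Theta|\le\sigma C|\Omega|+3\sigma|\zeta|\bigl(|a_3\Xi_3|+|a_4\Xi_4|\bigr)+(4+\ep)\bigl(\tfrac32C(A+A')+9\Pi\bigr).\]
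Completing the squares in $|\Omega|$, $|\Xi_3|$ and $|\Xi_4|$, we find
\begin{align*}
-\mathcal F\le{}&\tfrac12\bigl(C+\tfrac92A+\tfrac32A'\bigr)^2+\tfrac92\bigl(|a_4b|+|\zeta a_3|\bigr)^2+\tfrac98\bigl(2\ep|a_3b|+\sigma|\zeta a_4|\bigr)^2\\
&+(4+\ep)\bigl(\tfrac32C(A+A')+9\Pi\bigr).
\end{align*}
Now use $\Pi\le\frac14AB+CA'$. Then \eqref{eq:wall} yields $\Gamma\le\beta^2\ep^2\mathcal L$, where
\[\mathcal L=C^2+11A^2+2A'^2+5A'B+(15+2\ep)CA+(81+24\ep+6\ep^2)CA'+(18+5\ep+6\ep^2)AB .\]

\textbf{Step 4: positivity.} Since $K_0>0$, the quadratic form
\[\Gamma-\beta^2\ep^2\mathcal L-\beta^2\ep^2K_0\bigl[(20+20\ep+8\ep^2)C+(2+12\ep^2+12\ep^3)A+18\ep^2(A'+B)\bigr]\]
is nonpositive at our point. Expand it using the first line of \eqref{eq:lin}. Its coefficients are as follows.
\[
\begin{array}{c|rrrrrrrr}
 &1&\ep&\ep^2&\ep^3&\ep^4&\ep^5&\ep^6&\ep^7\\\hline
B^2&0&0&0&0&27&27&0&0\\
CB&0&0&36&72&114&78&18&0\\
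C^2&0&0&39&78&69.5&30.5&5.375&0\\
AB&16&14&-5&-53&0.5&98.5&48&0\\
A'B&24&114&202&170&179.5&67.5&0&0\\
A^2&28&35&-29.5&-114&-59&108&125.5&36\\
A'^2&28&141&242.5&212&133&27&0&0\\
CA&4&-13&9.5&91.5&163.5&152.5&68&12\\
CA'&0&21&48.5&6.5&44&51&12&0\\
AA'&24&64&130&168&222&192&54&0
\end{array}
\]
Every row is positive for $\ep>0$. For the three rows with negative entries this follows from the AM--GM inequality:
\begin{itemize}
\item[$AB$:] $14\ep+98\ep^5\ge53\ep^3$ and $16+48\ep^6>5\ep^2$;
\item[$A^2$:] $35\ep+108\ep^5\ge114\ep^3$, $14+60\ep^6>29.5\ep^2$ and $14+65\ep^6\ge59\ep^4$;
\item[$CA$:] $4+91\ep^3>13\ep$.
\end{itemize}
Since $C,A,A',B$ are nonnegative and not all zero, the form is positive. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
The cases $\mathring h=0$ and $\gamma=1$ were settled in Section 2. Otherwise, suppose that $t$ is not constant, and consider a point where it attains its minimum. There $t<t_+$, so one of three cases occurs.

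\emph{Case 1: $t=t_-$ and $\gamma=0$.} There are two double principal curvatures, and Lemma~\ref{lem:22} shows that $t$ is constant.

\emph{Case 2: $t=t_-$ and $\gamma>0$.} Then $\mu_1=\mu_2<\mu_3<\mu_4$, which Proposition~\ref{prop:3} excludes.

\emph{Case 3: $t>t_-$.} The four principal curvatures are distinct, which Proposition~\ref{prop:4} excludes.

Hence $t$ is constant and $M^4$ is isoparametric. \qed

\end{document}
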